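# Optimal synchronizability of networks with prescribed degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the Laplacian eigenratio $R$ of a large network can be made without changing any degree. Let $\delta$ and $\Delta$ be the smallest and largest degrees. For heterogeneous degree distributions of fixed shape and large $\delta$, we prove that the optimum is $(\Delta/\delta)[1+2\sqrt{\alpha/\delta}+o(\delta^{-1/2})]$, with an explicit constant $\alpha\in[0,1)$. Below an explicit threshold the correction drops to $O(1/\delta)$. We find its exact coefficient for a class of distributions whose extreme degrees are rare, including that of the Watts–Strogatz model. Contrary to what numerical optimization has suggested, optimal networks must contain many triangles whenever a fixed fraction of the nodes have the largest degree.

## I. Introduction

The ability of identical coupled oscillators to synchronize is governed by the eigenratio $R=\lambda_N/\lambda_2$ of the network Laplacian [1]. Degree heterogeneity is an obstacle [2], since $R\ge\Delta/\delta$. The degrees do not determine $R$, however, and one degree sequence can have realizations with very different eigenratios [3].

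How small can $R$ be if every node has to keep its degree? Wang, Tang, Zhou and Xiu [4] studied this question by a tabu search over edge intercrossings, which replace two links $ab,cd$ by $ad,cb$. Their optimized networks were disassortative, with low clustering and few short loops. Simulated annealing gives similar trends, both for fixed degrees [5, 6] and for a fixed number of links [7]. Such searches do not certify that the optimum has been reached.

On the rigorous side, Wu [8] constructed realizations whose synchronizability is asymptotically maximal, and Ref. [6] bounds $\lambda_2$ through the assortativity coefficient. Uncorrelated random wiring has its spectral edge at $\delta-2\sqrt{\delta-1}$ [9], so it exceeds $\Delta/\delta$ by a relative amount of at least about $2/\sqrt\delta$. For regular degree sequences the optimum is the Ramanujan value $(\delta+2\sqrt{\delta-1})/(\delta-2\sqrt{\delta-1})$ [10, 11]. We know of no corresponding result for general heterogeneous distributions.

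In this paper we prove matching upper and lower bounds, in the limit of large size and then large $\delta$. Theorem 1 gives the sharp coefficient of $\delta^{-1/2}$, which is always smaller than that of random wiring. Theorem 2 gives the sharp coefficient of $\delta^{-1}$ for distributions with rare extreme degrees. Theorem 3 confirms the disassortative tendency of the low-degree nodes, and shows that the removal of short loops is not a general principle of optimality.

Section II introduces the setting and the spectral obstructions. Section III describes the construction. The main results are proved in Sec. IV and discussed in Sec. V.

## II. Synchronizability

Networks are simple and undirected, with degrees $k_v$, adjacency matrix $A$ and Laplacian $L$. The eigenvalues of $L$ are $0=\lambda_1\le\dots\le\lambda_N$. For oscillators
$$\dot{\mathbf x}_u=\mathbf F(\mathbf x_u)-\gamma\sum_vL_{uv}\mathbf H(\mathbf x_v)$$
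whose master stability function is negative on a bounded interval, a stabilizing coupling strength $\gamma$ exists when $R$ is below a constant set by the node dynamics [1]. We use the classical bounds $\lambda_2\le\delta$ and $\lambda_N\ge\Delta+1$ for connected, non-complete graphs [12].

Let $p(k)$ be a degree distribution with finite mean and smallest value $\delta$. We consider any degree sequences with even sum and entries in the support of $p$, whose frequencies and mean converge to those of $p$ as $N\to\infty$. Let $R^*$ be the least eigenratio of a network with the given degrees, and write
$$R^*=\frac\Delta\delta(1+\varepsilon).$$
This is the global optimum of the problem posed in Ref. [4].

We let $\delta\to\infty$ along a family of distributions satisfying two assumptions.

* The law of $k/\delta$ converges, together with its mean, to a law $\mu$ of finite mean, and $p(\delta)\to s:=\mu(\{1\})<1$.
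* Either the supports are bounded and $\Delta/\delta\to r<\infty$, or they are unbounded, in which case we put $r=\infty$.

In particular $r>1$. **Throughout, $N$ is taken sufficiently large for each $\delta$**, and $o(\cdot)$, $O(\cdot)$ refer to $\delta\to\infty$. Positive constants $c,C$ do not depend on $\delta$ or $N$ and may change between lines.

For $0<t<r$ define
$$F(t)=\int_{x>1}\min(x,t)\,d\mu,\qquad \Gamma(t)=\int_{x>1}\frac{\min(x,t)}{r-\min(x,t)}\,d\mu,$$
with $\Gamma=0$ if $r=\infty$. For $s>0$ put
$$\Phi=\sup\{F(t):\Gamma(t)<s\},\qquad \alpha=\max\{0,\,1-\Phi/s\},\tag{1}$$
and for $s=0$ put $\alpha=0$. We call the family *subcritical* if $s=0$ or $\Phi>s$.

This is a water-filling rule. Each node of higher degree accepts at most $t\delta$ links from the nodes of degree $\delta$. The function $F$ counts these links, and the condition $\Gamma<s$ keeps them from raising $\lambda_N$ above $\Delta$.

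We first record three elementary inequalities. The last is related to the theory of graphs with two nonzero Laplacian eigenvalues [13].

**Lemma 1.** *Let $U$ be a set of nodes of a connected network.*

(i) *If $f$ is supported on $U$, then $f^TLf\ge\lambda_2(1-|U|/N)|f|^2$.*

(ii) *If $v\notin U$ has $e_v$ neighbors in $U$, then $\sum_{v\notin U}e_v/(\lambda_N-e_v)\le|U|$.*

(iii) *Every node satisfies $(\lambda_N-k_v)(k_v-\lambda_2)\ge k_v-\lambda_2\lambda_N/N$.*

*Proof.* For (i), use $f^TLf\ge\lambda_2(|f|^2-(\sum f_v)^2/N)$ and Cauchy–Schwarz. For $0\le e<\Lambda$, completing the square gives
$$e(x-y)^2\le\Lambda y^2+\frac{\Lambda e}{\Lambda-e}x^2,\tag{2}$$
with equality at $y=-ex/(\Lambda-e)$. For (ii), take $\Lambda=\lambda_N$, put $f=1$ on $U$ and $f_v=-e_v/(\Lambda-e_v)$ elsewhere, and use $\lambda_N|f|^2\ge\sum_{v\notin U} e_v(1-f_v)^2$. For (iii), let $J$ denote an all-ones matrix. The matrix $(\lambda_N-L)(L-\lambda_2)+\lambda_2\lambda_NJ/N$ is positive semidefinite, and (iii) says that its diagonal is nonnegative. ∎

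Let $S_0$ be the set of nodes of degree $\delta$, and let $\bar d$ be the mean degree of the subgraph induced on $S_0$.

**Lemma 2.** *If $\lambda_N\le(1+o(1))\Delta$, then $\bar d\ge(\alpha-o(1))\delta$.*

*Proof.* We may assume $s>0$. For $v\notin S_0$, let $z_v\delta$ be its number of neighbors in $S_0$, so that $z_v\le x_v:=k_v/\delta$. It suffices to show $N^{-1}\sum z_v\le\Phi+o(1)$.

If $\Gamma<s$ on all of $(0,r)$, then $\Phi=\int_{x>1}x\,d\mu$, and the bound follows from $z_v\le x_v$.

Otherwise $r<\infty$, and $\Phi=F(t)$ for the least $t$ with $\Gamma(t)=s$. The function $\psi(z)=z/(\lambda_N/\delta-z)$ is convex. Hence, for $0\le z\le x$,
$$\psi(z)-\psi(\min(x,t))\ge\psi'(t)\,[z-\min(x,t)].$$
For $x\ge t$ this is the tangent inequality. For $x<t$ it holds because $\psi'\le\psi'(t)$ on $[z,x]$. Summing over $v\notin S_0$ and using Lemma 1(ii),
$$s-\Gamma(t)+o(1)\ge\psi'(t)\Big[N^{-1}\sum z_v-F(t)\Big].$$
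The left side is $o(1)$, while $\psi'(t)\to r/(r-t)^2>0$. ∎

The next lemma is a bound of Alon–Boppana type. Related results for irregular graphs are due to Hoory and Jiang [14].

**Lemma 3.** *If $\bar d\ge c\delta$, then $\lambda_2\le\delta-(2-o(1))\sqrt{\bar d}$.*

*Proof.* Work in the subgraph induced on $S_0$, and fix $j$. By Sidorenko's inequality [15], a tree with $j$ edges has at least $|S_0|\bar d^{\,j}$ homomorphisms into this subgraph. At most $(j+1)^2|S_0|\delta^{j-1}$ of them are not injective.

Walking around an injectively embedded rooted plane tree gives a closed walk of length $2j$, which determines both the tree and the embedding. Some node therefore starts at least $(1-o(1))\mathrm{Cat}_j\,\bar d^{\,j}$ closed walks of that length, where $\mathrm{Cat}_j$ is the Catalan number. The ball of radius $j$ around this node has largest adjacency eigenvalue $\rho\ge(\mathrm{Cat}_j^{1/2j}-o(1))\sqrt{\bar d}$.

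The corresponding eigenvector, extended by zero, satisfies $f^TLf=(\delta-\rho)|f|^2$ and is supported on at most $\delta^{j+1}$ nodes. Apply Lemma 1(i), and note that $\mathrm{Cat}_j^{1/2j}\to2$ as $j\to\infty$. ∎

## III. Construction

We use three published results. In an $\ell$-fold covering of a graph, each node becomes a fiber of $\ell$ nodes and each link becomes a perfect matching between fibers. The *new* eigenvalues are those on vectors with zero sum on every fiber.

* **Hall, Puder and Sawin** [16]. For every $\ell$, a connected bipartite graph has an $\ell$-fold covering whose new adjacency eigenvalues are bounded in absolute value by the spectral radius of its universal cover. If the two sides have degrees $a$ and $b$, this radius is at most $\sqrt a+\sqrt b$.
* **Friedman** [11]. For even $d\ge4$ and every sufficiently large number of nodes, there is a simple $d$-regular graph whose adjacency eigenvalues, except the largest, lie in $[-2\sqrt d,2\sqrt d]$.
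* **Sauer and Spencer** [17]. Two graphs on $n$ nodes whose maximum degrees satisfy $2\Delta_1\Delta_2<n$ can be placed on the same nodes with no common link.

The first result supplies two building blocks.

**Lemma 4.** *Let $\Lambda$ be large, and let $U,U'$ be disjoint nonempty sets. Suppose $0<w\le1/\Lambda$ and $w|U|,w|U'|\le\Lambda$. There is a bipartite graph between $U$ and $U'$, with degrees within $2$ of $w|U'|$ and $w|U|$ respectively, whose biadjacency matrix satisfies $\|B-wJ\|\le3\sqrt\Lambda$.*

*Proof.* Put $\ell=\lceil1/w\rceil$, $a=\lceil|U|/\ell\rceil$ and $b=\lceil|U'|/\ell\rceil$. The $\ell$-fold covering of $K_{a,b}$ given by [16] has $\|B-J/\ell\|\le\sqrt a+\sqrt b$. Delete the surplus nodes from one fiber on each side. This lowers each degree by at most one and does not increase the norm. Since $0\le w-1/\ell\le w^2$, replacing $1/\ell$ by $w$ changes the norm and the two row sums by at most $w\Lambda\le1$. ∎

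The second block is an expander made of cliques. It uses the classical fact that a union of edge-disjoint cliques, with $j$ cliques through each node, has least adjacency eigenvalue at least $-j$.

**Lemma 5.** *Let $j\ge2$ be bounded, let $q$ be a large prime, and let $n\ge q^4$. There is a graph on $n$ nodes, with degrees $j(q-1)$ or $j(q-1)-1$, whose Laplacian eigenvalues other than $\lambda_1$ lie in $[\,j(q-1)-2q-1,\ j(q-1)+j\,]$.*

*Proof.* Take the incidence graph between the points of $\mathbb F_q^2$ and the lines in $j$ directions. It has no 4-cycle. Its squared singular values are $jq$ (once), $q$ and $0$, because zero-sum functions that are constant along different directions are orthogonal.

Take the covering given by [16] with $\ell=\lceil n/q^2\rceil$, and let $B$ be its biadjacency matrix. Joining collinear points gives a simple $j(q-1)$-regular graph with adjacency matrix $BB^T-jI$. Its least eigenvalue is at least $-j$, and its second largest is at most $(\sqrt q+\sqrt j)^2\le2q$.

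Delete the fewer than $q^2$ surplus points from one fiber. Each degree drops by at most one, and both eigenvalue bounds persist by interlacing. Weyl's inequalities give the claim for the Laplacian. ∎

Suppose for now that all degrees lie in $[\delta,\Lambda]$, where $\Lambda/\delta\to r<\infty$. The endpoints need not be attained, and $\alpha$ is computed from $\mu$ and this $r$. Each degree that occurs does so at a number of nodes growing with $N$. Fix an accuracy $\xi>0$.

*Step 1: Choose a cap.* If $s=0$, take $t=(r-1)/2$. If $s>0$, choose $t\in(s,r)$ with $\Gamma(t)<s$ and $F(t)>s(1-\alpha-\xi)$, and in the subcritical case also with $F(t)>s$. We can require $t>s$ because $F$ is nondecreasing and $\Gamma(t)<s$ for all $t<\min(1,rs)$. Then fix a sufficiently small $\eta\in(0,(r-1)/3)$.

*Step 2: Form classes.* Let $S=\{v:k_v\le(1+\eta)\delta\}$. Its complement $H$ has $|H|\ge cN$. Split $H$ by degree intervals of length $\eta\delta$ into a bounded number of nonempty classes $H_i$. Let $\kappa_i$ be the least degree in $H_i$, and set
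$$e_i=\min(\kappa_i,\tau),\qquad d=\delta-\sum_ie_i|H_i|/|S|,$$
where $\tau$ is the largest number at most $t\delta$ for which $d\ge0$. (If $S$ is empty, put $\tau=d=0$ and omit everything involving $S$.) We claim that
$$d\le(\alpha+\xi)\delta,\qquad d=0\ \text{ in the subcritical case},\tag{3}$$
$$\sum_i\frac{|H_i|e_i}{\Lambda-e_i}\le(1-c)|S|.\tag{4}$$

If $\tau<t\delta$, then $d=0$. If $\tau=t\delta$, then $\sum e_i|H_i|/(\delta N)$ and $|S|/N$ are arbitrarily close to $F(t)$ and $s$ for small $\eta$ and large $\delta$. This proves (3), since in the subcritical case it would force $d<0$. For $s>0$, the sum in (4) is at most $(\Gamma(t)+o(1))N$, while $|S|\ge(s-o(1))N$. For $s=0$ it is at most $\delta|S|/(\Lambda-t\delta)$, and $r-t>1$. This proves (4).

Call the choice *flat* if $\tau\le(1+\eta/2)\delta$. In that case all $e_i$ equal $\tau$, and we merge the $H_i$ into the single class $H$. Otherwise every $e_i$ exceeds $(1+\eta/2)\delta$.

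*Step 3: Join the classes.* Between $S$ and each $H_i$, place the graph of Lemma 4 with $w_i=e_i/|S|$.

*Step 4: Add expanders.* If $d\ge4$, place on $S$ a Friedman graph of degree $2\lfloor d/2\rfloor$.

In the flat case, choose a prime $q\in[\eta\delta/32,\eta\delta/16]$. Let $a=j(q-1)$ be the largest multiple of $q-1$ not exceeding $(1+\eta)\delta-\tau$. Then $2\le j=O(1)$, and we place the graph of Lemma 5 on $H$. In the non-flat case put $a=0$.

*Step 5: Add cliques.* Put $\rho_v=k_v-\delta$ on $S$ and $\rho_v=\lfloor k_v-e_i-a\rfloor\ge0$ on $H_i$. Nodes of equal degree have the same $\rho$. Partition them into cliques of size $\rho+1$ or $\rho+2$. By [17], the graphs of Step 4 can be relabeled within their classes so that they share no link with these cliques.

Every node now has degree $k_v+O(1)$. We run these steps with $\delta$ and all target degrees lowered by a suitable constant. The resulting graph $G_0$ then has degrees in $[k_v-C,k_v-1]$. Below, $f_U$ denotes the restriction of $f$ to $U$.

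**Proposition 6.** *The Laplacian $L_0$ of $G_0$ satisfies*
$$f^TL_0f\le(\Lambda+C)|f|^2-c\delta|f_S|^2\quad\text{for all }f,\tag{5}$$
$$f^TL_0f\ge(\delta-2\sqrt d-C)|f|^2+c\delta|f_H|^2\quad\text{for }f\in\mathcal K.\tag{6}$$
*Here $\mathcal K$ is the hyperplane $\sum_vf_v=0$ in the flat case, and $\sum_{v\in S}f_v=0$ otherwise.*

*Proof.* The constant shift of the degrees affects only the constants, so we ignore it. Replace each block of Step 3 by the complete bipartite graph with weight $w_i$, and call the resulting Laplacian $L^\circ$. By Lemma 4,
$$|f^T(L_0-L^\circ)f|\le C|f|^2+C\sqrt\delta\,|f_S||f_H|.$$
For any fixed $c'>0$, the last term is at most $c'\delta|f_S|^2+O(1)|f|^2$, and the same holds with $H$ in place of $S$. It therefore suffices to prove (5) and (6) for $L^\circ$.

The space of vectors splits orthogonally into the zero-sum vectors on each class and the vectors constant on each class. These subspaces are invariant under $L^\circ$ and under restriction to $S$ or $H$. The zero-sum subspaces lie in $\mathcal K$. We can thus treat each subspace separately, recalling that the Laplacian of a clique has norm at most its size.

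*Zero-sum vectors on $S$.* Step 3 contributes $\delta-d$. The eigenvalues of $L^\circ$ lie between $\delta-2\sqrt d-4$ and $(1+\eta)\delta+2\sqrt\delta+2\le\Lambda-c\delta$.

*Zero-sum vectors on $H_i$.* Step 3 contributes $e_i$. The eigenvalues are at most
$$e_i+(a+O(1))+(\Lambda-e_i-a+2)=\Lambda+O(1).$$
They are also at least $(1+\eta/2)\delta$. In the non-flat case $e_i$ alone ensures this. In the flat case Lemma 5 gives the lower bound $\tau+a-2q-1\ge(1+\eta)\delta-3q-1$.

*Vectors equal to $x$ on $S$ and $y_i$ on $H_i$.* By (2) and (4),
$$f^TL^\circ f=\sum_i|H_i|e_i(x-y_i)^2\le\Lambda|f_H|^2+(1-c)\Lambda|f_S|^2,$$
which gives (5). Now let $f\in\mathcal K$. In the non-flat case $x=0$, and (6) follows from $e_i>(1+\eta/2)\delta$.

In the flat case $f$ is an eigenvector with eigenvalue $\theta=\tau N/|S|$, and $|f_H|^2=|f|^2|S|/N$. It is enough to show $\theta-\delta\ge c\delta|S|/N$. If $d=0$, then $\theta-\delta=\delta|S|/|H|$. If $d>0$, then $\tau=t\delta$, and $t>s$ gives $\theta-\delta\ge c\delta$ for small $\eta$. ∎

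*Step 6: Make the degrees exact.* Call a node deficient if its degree is below its target. Suppose that all deficient nodes have target at most $M$, where $M$ does not depend on $N$. Join nonadjacent deficient nodes for as long as possible. The deficient nodes that remain form a clique, so their total deficit is at most $M^2$. It is even.

The graph $G_0$ contains a matching whose size grows with $N$. For two missing link ends at $u$ and $v$, possibly with $u=v$, take an unused link $xy$ of this matching that avoids $u$, $v$ and their neighbors. Replace it by $ux$ and $vy$. Repeat until no deficit is left.

Only a matching is deleted, so the Laplacian form decreases by at most $2|f|^2$. Each node gains at most its deficit plus one new links. Hence, if the deficits are $O(1)$, the form increases by at most $O(1)|f|^2$.

*Unbounded degrees.* If $r=\infty$, run Steps 1–5 on the degrees $\min(k_v,\lfloor K\delta\rfloor)$ with $\Lambda=r'\delta$, for constants $r'>K>1$. If $s=0$, any such constants will do. If $s>0$, take $K$ large and then $r'$ with $K/(r'-K)<s$. The truncated distribution then has $\Phi\ge F(K)$. So its $\alpha$ is arbitrarily close to the original one, and it is subcritical if the original is.

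Next choose $M\ge K\delta$, independent of $N$, such that the nodes with $k_v>M$ have total degree at most $N/10$. Give these hubs their missing links by joining them to nonadjacent deficient nodes of target at most $M$, using each such node at most once. Then apply Step 6.

The new hub links form disjoint stars, whose Laplacian has norm at most $\Delta+1$. All other links form a graph whose maximum degree is bounded independently of $N$. Since $\Delta\to\infty$,
$$\lambda_N/\Delta\to1\quad\text{as }N\to\infty.\tag{7}$$

## IV. Analytical results

The obstructions of Sec. II and the construction of Sec. III meet at order $\delta^{-1/2}$.

**Theorem 1.** *With $\alpha$ given by (1),*
$$R^*=\frac\Delta\delta\left(1+\frac{2\sqrt\alpha+o(1)}{\sqrt\delta}\right).$$
*In the subcritical case $\varepsilon=O(1/\delta)$. If $r<\infty$, this order is exact, because always*
$$\varepsilon\ge\frac{2-o(1)}{\Delta-\delta}.\tag{8}$$

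*Proof.* Use the construction, with $\Lambda=\Delta$ if $r<\infty$. By (3), (6), Step 6 and the Courant–Fischer theorem, for every $\xi>0$ there is a network with the prescribed degrees and
$$\lambda_2\ge\delta-2\sqrt{(\alpha+\xi)\delta}-C.$$
In the subcritical case the square-root term is absent. The same network satisfies $\lambda_N\le\Delta+C$ if $r<\infty$, and (7) if $r=\infty$. This proves both upper bounds.

Conversely, consider any network with $R\le(1+o(1))\Delta/\delta$, for example an optimal one. It has $\lambda_N=(1+o(1))\Delta$ and $\lambda_2=(1-o(1))\delta$. Lemmas 2 and 3, or simply $\lambda_2\le\delta$ if $\alpha=0$, give
$$\lambda_2\le\delta-(2\sqrt\alpha-o(1))\sqrt\delta.\tag{9}$$
Together with $\lambda_N\ge\Delta$, this proves the first formula.

If $r<\infty$, Lemma 1(iii) at degrees $\delta$ and $\Delta$ shows that $(\delta-\lambda_2)/\delta$ and $(\lambda_N-\Delta)/\Delta$ are each at least $(1-o(1))/(\Delta-\delta)$. Their sum is at most $\varepsilon$, which gives (8). ∎

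For example, let a fraction $s$ of the nodes have degree $\delta$ and let the rest have degree $r\delta$. Then $\Gamma(t)<s$ means $t<rs$, so
$$\alpha=\max\{0,\,1-r(1-s)\}.$$
The correction changes from order $\delta^{-1/2}$ to order $\delta^{-1}$ when the fraction of hubs passes $\delta/\Delta$.

We next find the coefficient of $1/\delta$ when the extreme degrees are rare.

**Theorem 2.** (a) *Let $r<\infty$, and let $1$ and $r$ lie in the support of $\mu$. Suppose $p(\delta+j)+p(\Delta-j)=o(1/\delta)$ for each fixed $j\ge0$. Then*
$$R^*=\frac\Delta\delta\left(1+\frac{2+o(1)}{\Delta-\delta}\right).$$

(b) *Let $r=\infty$. Suppose there is $x_*\in(1,\infty)$ such that, for all fixed $j\ge0$ and $\eta>0$,*
$$\delta\,p(\delta+j)=o\Big(\sum_{k\ge(x_*-\eta)\delta}p(k)\Big),\qquad \sum_{k>(x_*+\eta)\delta}k\,p(k)=o\big(\delta\,p(\delta)\big).$$
*Then*
$$R^*=\frac{\Delta}{\delta-(x_*-1)^{-1}+o(1)}.$$

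*Proof. Lower bounds.* For (a), use (8). For (b), the second hypothesis gives a node $u$ of degree $\delta$ with $(1-o(1))\delta$ neighbors of degree at most $(x_*+\eta)\delta$. Let $f$ equal $1$ at $u$, equal $[(x_*+\eta-1)\delta]^{-1}$ on these neighbors, and vanish elsewhere. Then $|f|^2=1+o(1)$ and
$$f^T(L-\delta)f\le-\frac{1-o(1)}{x_*+\eta-1}.$$
Apply Lemma 1(i) and $\lambda_N\ge\Delta$, and let $\eta\to0$.

*The network.* In both cases $s=0$. In case (a) put $x_*=r$. Fix a small $\eta$ and then a large integer $m$. Set aside the nodes
$$X_-=\{v:k_v<\delta+m\},\qquad X_+=\{v:k_v>\Delta-m\},$$
except that $X_+=\emptyset$ in case (b). Their total degree is $o(N)$.

Build $G_0$ on the set $V_0$ of remaining nodes, with $\delta+m$ in place of $\delta$. In case (a) take $\Lambda=\Delta-m$. In case (b) truncate with $K=2x_*$, and let $k_y$ denote the truncated degree below. The constants in (5) and (6) do not depend on $m$. Since $s=0$, the choice is flat and $d=0$. The block between $S$ and $H$ is therefore $wJ+E$, with $w\le2\delta/|H|$ and $\|E\|\le C\sqrt\delta$.

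Give each node of $X_-$ all its links by joining it to nodes of $V_0$ of degree at least $(x_*-\eta)\delta$. Likewise join $X_+$ to nodes of $V_0$ of degree at most $(1+\eta/2)\delta$. Use each partner only once, and call the two sets of partners $Y\subset H$ and $Y'\subset S$. By hypothesis, each set is an $o(1)$ fraction of the available candidates.

We can arrange that every node of $G_0$ has $o(\delta)$ neighbors in $Y\cup Y'$. To see this, keep each candidate with a probability $\pi\ge\delta^{-1/2}$ that tends to zero slowly enough. Discard a kept node if one of its neighbors has more than $2\pi\Lambda+1$ kept neighbors. By the Chernoff bound this happens with probability at most $\Lambda e^{-\pi\Lambda/3}=o(1)$, so enough candidates survive in some outcome.

Complete the degrees on $V_0$ as in Sec. III.

*An estimate on the partners.* Let $C_1$ be a large constant independent of $m$, and let $f$ be a vector on $V_0$ with zero sum. For large $m$, (6) gives
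$$\mathcal M(f):=f^T(L_0-\delta-C_1)f\ge\tfrac m2|f|^2+c\delta|f_H|^2.\tag{10}$$
Put $\varphi=f_Y$ and $Q=\sum_{y\in Y}(k_y-\delta)f_y^2\ge c\delta|\varphi|^2$. We claim that
$$\mathcal M(f)\ge(1-\zeta)Q,\qquad \zeta=O(m^{-1/2})+o(1).\tag{11}$$

Let $A_0$ be the adjacency matrix of $G_0$. Its columns indexed by $Y$ form a matrix with column sums $O(\delta)$ and row sums $o(\delta)$, so $|A_0\varphi|=o(\delta)|\varphi|$. Since $\sum_Sf_v=-\sum_Hf_v$, the block $wJ$ contributes at most
$$w\sqrt{|Y||H|}\,|\varphi||f_H|=o(\delta)|\varphi||f_H|$$
to $|f_S^TA_0\varphi|$. Using (10), we obtain
$$|f^TA_0\varphi|\le\big(o(\delta)|f_H|+C\sqrt\delta\,|f|\big)|\varphi|\le\big(o(1)+Cm^{-1/2}\big)\sqrt{\mathcal M(f)Q}.$$
Let $\tilde\varphi$ be $\varphi$ minus its mean. Since $|Y|=o(N)$, the form $\mathcal M$ and its associated bilinear form satisfy
$$\mathcal M(\tilde\varphi)=(1+o(1))Q,\qquad \mathcal M(f,\tilde\varphi)=(1+o(1))Q-f^TA_0\varphi.$$
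The form is positive on zero-sum vectors, so Cauchy–Schwarz gives
$$(1-o(1))Q\le\big(1+o(1)+Cm^{-1/2}\big)\sqrt{\mathcal M(f)Q},$$
which is (11).

In case (a), repeat this argument starting from (5), with $S$ and $H$ exchanged. The block $wJ$ is again negligible because $w\sqrt{|Y'||S|}=o(\delta)$. The result is
$$f^T(\Delta-C_1-L_0)f\ge(1-\zeta)\sum_{y\in Y'}(\Delta-k_y)f_y^2.\tag{12}$$

*The eigenvalues.* Now let $f$ be defined on all nodes, with zero sum on $V_0$. For $u\in X_-$ and any $g>0$,
$$\sum_{y\sim u}(f_u-f_y)^2\ge(\delta-g)f_u^2-\frac{\delta+m}{g}\sum_{y\sim u}f_y^2.$$
With $g=(1+O(\zeta))/(x_*-1-\eta)$, the last terms are absorbed by (11). A star centered at $u\in X_+$ contributes at least $\delta f_u^2-O(1)\sum_{y\sim u} f_y^2$, because $k_u/\delta\to r>1$. The constant $C_1$ covers this loss and the loss in Step 6. Hence $\lambda_2\ge\delta-g$. Together with (7), this proves (b) on letting $m\to\infty$ and then $\eta\to0$.

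In case (a), for $u\in X_+$ and any $g'>0$,
$$\sum_{y\sim u}(f_u-f_y)^2\le(\Delta+g')f_u^2+\Big(1+\frac\Delta{g'}\Big)\sum_{y\sim u}f_y^2.$$
With $g'=(1+O(\zeta))\,r/(r-1-\eta)$, the last terms are absorbed by (12). A star centered at $u\in X_-$ contributes at most $\Delta f_u^2+O(1)\sum_{y\sim u} f_y^2$. The constant $C_1$ again covers this excess and Step 6. Thus $f^TLf\le(\Delta+g')|f|^2$.

A top eigenvector can be given zero sum on $V_0$ by subtracting a constant. This leaves $f^TLf$ unchanged and multiplies $|f|^2$ by $1+O(|X_-\cup X_+|/N)=1+o(1/\delta)$. So $\lambda_N\le\Delta+g'+o(1)$. Finally $g+g'/r\to2/(r-1)$ as $m\to\infty$ and $\eta\to0$, which proves (a). ∎

Part (b) covers the Watts–Strogatz model, the main example of Ref. [4]. Start from a ring of degree $2\delta$ and rewire with a fixed probability $\beta\in(0,1)$. The limiting degree is $\delta+\mathrm{Bin}(\delta,1-\beta)+\mathrm{Poisson}(\beta\delta)$, with independent terms [18]. For fixed $j$ this gives $p(\delta+j)=e^{-(\beta-\ln\beta)\delta+o(\delta)}$.

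By Cramér's theorem, the tail beyond $x\delta$ is $e^{-I(x)\delta+o(\delta)}$ for $x>2$, with or without the weight $k$, where
$$I(x)=\sup_\theta\big[\theta(x-1)-\ln(\beta+(1-\beta)e^\theta)-\beta(e^\theta-1)\big].$$
The function $I$ increases strictly from $0$ to $\infty$ on $[2,\infty)$. Theorem 2(b) therefore applies, with $x_*>2$ defined by
$$I(x_*)=\beta-\ln\beta.$$
For the value $\beta=0.1$ used in Ref. [4], $x_*\approx3.37$, so the optimum at large $\delta$ is $R^*\approx\Delta/(\delta-0.42)$.

We finally turn to the structure of optimal networks. Let
$$\mathcal C=\frac1N\sum_v\frac{(A^3)_{vv}}{k_v(k_v-1)}$$
be the average clustering coefficient.

**Theorem 3.** (a) *In every optimal network, the nodes of degree $\delta$ have on average $(\alpha+o(1))\delta$ neighbors of degree $\delta$.*

(b) *Let $r<\infty$ and $p(\Delta)\to s'>0$. Then optimal networks satisfy $\mathcal C\sqrt\delta\to\infty$. In the subcritical case they satisfy $\mathcal C\ge c>0$.*

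(c) *Under the hypotheses of* (b), *every triangle-free network with the same degrees has*
$$R\ge\frac\Delta\delta\left(1+\frac{2\sqrt\alpha+\sqrt{s'/r}-o(1)}{\sqrt\delta}\right).$$

*Proof.* In (a), the lower bound is Lemma 2. If $\bar d\ge(\alpha+c)\delta$ along a subsequence, Lemma 3 would contradict Theorem 1.

For (b) and (c), let $T$ be the set of nodes of degree $\Delta$. Let $A_T$ and $d_T$ be the adjacency matrix and mean degree of the subgraph induced on $T$. Put $\sigma=\lambda_N-\Delta\ge1$. Testing $L$ on the centered indicator of $T$ shows that at most $\lambda_N|T|(1-|T|/N)$ links leave $T$. Hence
$$d_T\ge(s'-o(1))\Delta-\sigma.\tag{13}$$

The matrix $\Delta I-A_T$ is a principal submatrix of $L$, so the eigenvalues $a_i$ of $A_T$ satisfy $a_i+\sigma\ge0$. Cauchy–Schwarz with these weights gives
$$\Big[\sum_ia_i(a_i+\sigma)\Big]^2\le\sum_i(a_i+\sigma)\,\sum_ia_i^2(a_i+\sigma).$$
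Since $\sum a_i=0$ and $\sum a_i^2=|T|d_T$, it follows that
$$N\Delta^2\,\mathcal C\ge\operatorname{tr}A_T^3\ge\frac{|T|\,d_T\,(d_T-\sigma^2)}{\sigma}.\tag{14}$$

For an optimal network, $1+\varepsilon=(1+\sigma/\Delta)\,\delta/\lambda_2$. Theorem 1 and (9) force $\sigma=o(\sqrt\delta)$, and $\sigma=O(1)$ in the subcritical case. Now (13) and (14) give $\mathcal C\ge(s'^3-o(1))/\sigma$, which proves (b).

For (c), we may assume $R\le(1+o(1))\Delta/\delta$, so that (9) holds. Without triangles, (14) forces $\sigma^2\ge d_T$. By (13), $\sigma\ge(1-o(1))\sqrt{s'\Delta}$. Combining this with (9) proves the claim. ∎

## V. Conclusion and discussion

We have determined the best eigenratio attainable by degree-preserving rewiring, through relative order $\delta^{-1/2}$ in general and through order $\delta^{-1}$ in the cases of Theorem 2. Heterogeneity sets the leading factor $\Delta/\delta$, as the simulations of Ref. [4] suggested.

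The two ends of the spectrum call for different wiring. At the lower end, links between nodes of minimum degree are costly. An optimal network keeps only the fraction $\alpha$ that the other nodes cannot absorb, which accounts for the observed disassortativity. At the upper end, numerous hubs cannot avoid being linked to each other. Without triangles these links raise $\lambda_N$ by at least order $\sqrt\Delta$. Arranged in a bounded number of cliques per node, they raise it by only a constant. Short loops are then necessary for optimal synchronizability.

These results are asymptotic. They do not give the optimum at the sizes and degrees simulated in Ref. [4], and we make no claim about the running time of the construction. We have not determined the coefficient of $1/\delta$ outside the cases of Theorem 2, nor treated the nearly regular case $s=1$.
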